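# On Infinitely Related 2-Generator Subgroups of SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit two rotations of Euclidean 3-space, about orthogonal axes, that generate a group with no finite presentation. Their angles need only satisfy $\cos\theta\,(2\cos\psi-1)=1$, with $\cos\psi$ transcendental. This group is the first of an infinite family of pairwise non-isomorphic examples, and for each we list infinitely many independent relations. The pairs generating such groups are dense in $SO(3)\times SO(3)$. It follows that three rotations of order 2 can generate a group with no finite presentation, and that every connected Lie group which is not nilpotent has a finitely generated subgroup with no finite presentation.

## §1. Introduction

Two rotations of Euclidean 3-space generate a subgroup of $SO(3)$, and one would like to know the relations that hold in it. We show that the answer cannot always be a finite list, even when the axes are orthogonal.

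The tilings of Conway and Radin [CR] led Radin and Sadun to this problem for rotations of finite order. They solved it for orthogonal axes [RS1], and then for axes meeting at any rational multiple of $\pi$ [RS2]. Angles with rational squared cosine are studied in [CRS]. Each group in [RS1, RS2] has a short presentation, built from elementary facts about half-turns and quarter-turns.

At the opposite extreme there are no relations at all. Almost every pair of rotations generates a free group [E]. So do two rotations through the same angle about orthogonal axes, if the cosine of that angle is transcendental (see [W]). Between these extremes, Rattaggi [Ra] found a long relation between two rational rotations of infinite order about orthogonal axes.

A group is *coherent* if all its finitely generated subgroups are finitely presented. Many Lie groups are incoherent for simple reasons. The isometry group of the plane contains solvable groups with no finite presentation (see [IP]), and $SO(4)$ contains the product of two free groups. Neither reason applies to $SO(3)$, where solvable subgroups, and centralizers of nontrivial elements, are virtually abelian. As far as we know, no finitely generated subgroup of $SO(3)$ without a finite presentation has been found before, on any number of generators.

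We now fix notation. Write $R_x^\theta$ for the right-handed rotation by $\theta$ about the $x$-axis, and similarly for the other axes. Let $n=2m+1$ be an odd prime, let $\psi$ be an angle, and put $t=\cos\psi$. The quotients
$$
D(t)=\frac{\sin(n\psi/2)}{\sin(\psi/2)},\qquad P(t)=\frac{\cos(n\psi/2)}{\cos(\psi/2)}=(-1)^mD(-t)
\tag{1}
$$
are integer polynomials in $t$ of degree $m$, with $D(1)=n$ and $P(1)=1$. The roots of $D$ are the numbers $\cos(2\pi l/n)$, $1\le l\le m$. These are Galois conjugate because $n$ is prime, so $P$ is irreducible over $\mathbb Q$.

Call $\psi$ *admissible* if $t$ is transcendental and $|P(t)|>1$. For admissible $\psi$, choose $\theta$ and $\gamma$ with
$$
\cos\theta=\frac1{P(t)},\qquad \cos\gamma=D(t),\qquad \sin\gamma=-\frac{\sin\theta\,\cos(n\psi/2)}{\sin(\psi/2)}.
\tag{2}
$$
The last two equations are compatible, since the first gives $\sin^2(n\psi/2)+\sin^2\theta\cos^2(n\psi/2)=\sin^2(\psi/2)$. All three cosines $\cos\theta,\cos\psi,\cos\gamma$ are transcendental. Set
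$$
A=R_x^\theta,\qquad B=R_y^\psi,\qquad C=R_z^\gamma .
$$
The groups we care about are $G_n=\langle A,B\rangle$. We study them through the larger groups $\Gamma_n=\langle A,B,C\rangle$. Our results can be summarized as follows.

**"Theorem"** *The group $G_n$ has no finite presentation. It satisfies an explicit infinite sequence of relations, none of which follows from the others. Different primes $n$ give non-isomorphic groups, and every pair of rotations is a limit of pairs that generate copies of these groups.*

For $n=3$ we have $P(t)=2t-1$, so $\psi$ is admissible whenever $\cos\psi$ is negative and transcendental. For instance, $B$ may be the rotation by 2 radians, and $A$ the rotation by $\arccos\big(1/(2\cos2-1)\big)$. The first relation is then
$$
BA^2B^3A=AB^3A^2B. \tag{3}
$$

The exact statements are Theorems 2–4 in §3. They rest on Theorem 1 in §2, which describes $\Gamma_n$. The starting point for all of them is the following set of identities.

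**Conjugation Lemma:** *The rotations $A,B,C$ satisfy*
$$
CBC^{-1}=AB^nA,\qquad C(AB^{-m})C^{-1}=B^mA,\qquad C(B^{-m}A)C^{-1}=AB^m. \tag{4}
$$

Proof: Represent $A,B,C$ by the unit quaternions
$$
a=\cos\tfrac\theta2+i\sin\tfrac\theta2,\qquad b=\cos\tfrac\psi2+j\sin\tfrac\psi2,\qquad c=\cos\tfrac\gamma2+k\sin\tfrac\gamma2 .
$$
Since $aja=j$, equations (1) and (2) give
$$
\begin{aligned}
ab^na&=\cos\tfrac{n\psi}2\,(\cos\theta+i\sin\theta)+j\sin\tfrac{n\psi}2\\
&=\cos\tfrac\psi2+\sin\tfrac\psi2\,(-i\sin\gamma+j\cos\gamma)=cbc^{-1}.
\end{aligned}
$$
This is the first identity.

Put $p=\sin\frac\theta2\cos\frac{m\psi}2$ and $p'=\cos\frac\theta2\sin\frac{m\psi}2$. The quaternions $ab^{-m}$ and $b^ma$ have the same real part and the same $k$-component. Their remaining parts are $pi-p'j$ and $pi+p'j$. So the second identity says that the plane rotation by $\gamma$ takes $(p,-p')$ to $(p,p')$, and this holds if $\tan(\gamma/2)=p'/p$. By (2),
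$$
\tan\frac\theta2\,\tan\frac\gamma2=\frac{1-\cos\theta}{\sin\theta}\cdot\frac{\sin\gamma}{1+\cos\gamma}
=\frac{\cos(\psi/2)-\cos(n\psi/2)}{\sin(\psi/2)+\sin(n\psi/2)}=\tan\frac{m\psi}2,
$$
which is the required equation. No denominator vanishes, because the three cosines are transcendental.

Finally, conjugation by $R_z^\pi$ inverts $A$ and $B$ and fixes $C$. Applying it to the second identity and taking inverses gives the third. ∎

**Extension:** *$G_n$ is normal in $\Gamma_n$, and*
$$
CAC^{-1}=B^mA\,(AB^nA)^m=(AB^nA)^m\,AB^m. \tag{5}
$$

Proof: Write $A=(AB^{-m})B^m=B^m(B^{-m}A)$ and apply (4). This gives (5), and shows that $CG_nC^{-1}\subseteq G_n$. Conjugation by $R_x^\pi$ fixes $A$ and inverts $B$ and $C$. It therefore preserves $G_n$, and turns this inclusion into $C^{-1}G_nC\subseteq G_n$. ∎

The proofs that follow use two techniques. The first is to treat $t$ as a variable. Traces in $\Gamma_n$ are rational functions of $t$ with only two possible poles, and each pole gives an action on a tree. This method comes from Serre [Se] and Culler–Shalen [CS]. Bux and Wortman [BW] used such a pair of trees to study finite presentability of $SL_2(\mathbb Z[t,t^{-1}])$, where unipotent elements are available. Calegari and Dunfield [CD] used one such tree to construct free subgroups of $SL_2(\mathbb C)$ conjugate to proper subgroups of themselves.

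The second technique is homological, and goes back to Stallings [St1, St2] and Bieri [Bi]. Bieri proved that a finitely presented normal subgroup of infinite index in a group of cohomological dimension 2 is free. With Theorem 1 and the relation (5), this already shows that $G_n$ has no finite presentation. We give a direct argument, since it also exhibits the independent relations.

## §2. The structure of $\Gamma_n$

Write $c_1,c_2,c_3$ for the cosines of $\theta,\psi,\gamma$, and $s_1,s_2,s_3$ for their sines. The entries of the matrices in $\Gamma_n$ lie in $K=\mathbb Q(t,s_1,s_2,s_3)$, a finite extension of $\mathbb Q(t)$. Since $t$ is transcendental, we may regard the elements of $\mathbb Q(t)$ as rational functions.

**Lemma 1:** *The trace of every element of $\Gamma_n$ lies in the ring $\Lambda=\mathbb Q[t,1/P(t)]$.*

Proof: For a moment treat the $c_i$ and $s_i$ as indeterminates, and represent the inverse of each generator by its transpose. Conjugation by the half-turn about a coordinate axis changes the signs of two of the $s_i$. It does not change the trace of any word. So in each monomial of such a trace, the exponents of $s_1,s_2,s_3$ have the same parity.

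The trace is therefore an integer polynomial in the $c_i$, the $s_i^2$ and $s_1s_2s_3$. By (1) and (2), the actual values $c_i$ and $s_i^2=1-c_i^2$ lie in $\Lambda$, and so does
$$
s_1s_2s_3=-s_1^2\,(1+t)\,P(t). \qquad ∎
$$

Next we expand the group about the point $t=1$. Identify the Lie algebra $\mathfrak{so}(3,\mathbb C)$ with $\mathbb C^3$ under the cross product, so that the standard basis vectors $e_1,e_2,e_3$ are the infinitesimal rotations about the axes. Put $\lambda=n+\sqrt{n^2-1}$.

**Lemma 2:** *There is an embedding of $K$ in the Laurent series field $\mathbb C((\varepsilon))$ that carries $\Gamma_n$ into $SO(3,\mathbb C[[\varepsilon]])$. Under it*
$$
A=I+\varepsilon\,\xi e_1+O(\varepsilon^2),\qquad B=I\pm\varepsilon\, e_2+O(\varepsilon^2),\qquad \xi^2=-m(m+1), \tag{6}
$$
*and the constant term of $C$ has eigenvalues $1,\lambda,\lambda^{-1}$.*

Proof: Send $t$ to the power series $\cos\varepsilon$, and extend this to an embedding of $K$ in an algebraic closure of $\mathbb C((\varepsilon))$. By (1),
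$$
P(\cos\varepsilon)=1-\tfrac12m(m+1)\varepsilon^2+O(\varepsilon^4),\qquad D(\cos\varepsilon)=n+O(\varepsilon^2).
$$
Hence $c_1$ and $c_2$ become $1+O(\varepsilon^2)$, while $c_3$ becomes $n+O(\varepsilon^2)$. Also
$$
s_1^2=-m(m+1)\varepsilon^2+O(\varepsilon^4),\qquad s_2^2=\varepsilon^2+O(\varepsilon^4),\qquad s_3^2=1-n^2+O(\varepsilon^2).
$$
These three series have even order, so their square roots lie in $\mathbb C[[\varepsilon]]$. This gives the embedding and (6). The constant term of $C$ fixes the $z$-axis, and its other two eigenvalues have product $1$ and sum $2n$. ∎

**Theorem 1:** *The group $\Gamma_n$ has the following properties:*

1. *$\Gamma_n/G_n$ is infinite cyclic, generated by the image of $C$.*
2. *The identity is the only element with rational trace. In particular, $\Gamma_n$ is torsion-free.*
3. *$\Gamma_n$ acts on a product $X=T_1\times T_2$ of two trees, and no nontrivial element maps a cell of $X$ to itself.*

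Proof: By the Extension, every $g\in\Gamma_n$ can be written as $hC^l$ with $h\in G_n$. Apply Lemma 2 and set $\varepsilon=0$. Then $h$ becomes the identity, and the trace of $g$ becomes
$$
1+\lambda^l+\lambda^{-l}. \tag{7}
$$
If $g\in G_n$ this must equal $3$, which forces $l=0$. That proves part 1.

If the trace of $g$ is rational, it is unchanged by the embedding. It then equals (7), and so is at least $3$. But $g$ is a real rotation, so $g=I$. An element of finite order has algebraic trace, and the algebraic elements of $\mathbb Q(t)$ are rational. That proves part 2.

For part 3, let $L=K(\sqrt{-1})$. The adjoint representation identifies $PGL_2(L)$ with $SO(3,L)$. If $g$ corresponds to the $2\times2$ matrix $M$, then
$$
\operatorname{tr}g=\frac{(\operatorname{tr}M)^2}{\det M}-1. \tag{8}
$$
Any discrete valuation $v$ of $L$, with valuation ring $\mathcal O$, gives a tree on which $PGL_2(L)$ acts [Se, II.1]. Its vertices are the homothety classes of $\mathcal O$-lattices in $L^2$. The residue field need not be finite. If $g$ fixes a vertex, then a scalar multiple of $M$ maps a lattice onto itself. That multiple has integral trace and unit determinant, so (8) gives $v(\operatorname{tr}g)\ge0$.

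The field $\mathbb Q(t)$ has a valuation measuring divisibility by the irreducible polynomial $P$, and a valuation measuring the order at $t=\infty$. Extend these to discrete valuations $v_1,v_2$ of $L$, and let $T_1,T_2$ be their trees.

Suppose $g\in\Gamma_n$ maps a cell of $T_1\times T_2$ to itself. Then $g$ preserves a vertex or an edge of each tree, so $g^2$ fixes a vertex of each. By Lemma 1 the trace of $g^2$ lies in $\Lambda$. It is a polynomial in $t$, because its $v_1$-valuation is nonnegative. It is then a constant, because its $v_2$-valuation is nonnegative. By part 2, $g^2=I$, and hence $g=I$. ∎

## §3. The structure of $G_n$

Let $F$ be the free group on $\alpha,\beta$, and let $N$ be the kernel of the map $F\to G_n$ that sends $\alpha,\beta$ to $A,B$. Define an endomorphism $\sigma$ of $F$ and an element $r$ by
$$
\sigma(\alpha)=\beta^m\alpha(\alpha\beta^n\alpha)^m,\qquad \sigma(\beta)=\alpha\beta^n\alpha,\qquad
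r=\sigma(\alpha)\,\big((\alpha\beta^n\alpha)^m\alpha\beta^m\big)^{-1}. \tag{9}
$$
By (4) and (5), $\sigma$ is a lift of conjugation by $C$, so $\sigma(N)\subseteq N$. By (5), $r\in N$. Thus all the words
$$
r_l=\sigma^l(r),\qquad l=0,1,2,\dots, \tag{10}
$$
are relators of $G_n$.

Write $F=F_1\supset F_2\supset\cdots$ for the lower central series. By the theorem of Magnus and Witt [MKS, Ch. 5], the sum of the quotients $F_d/F_{d+1}$ is the free Lie ring on $\alpha,\beta$. Put $\omega=[\alpha,\beta]$. The parts of degree 1, 2 and 3 have the bases $\{\alpha,\beta\}$, $\{\omega\}$ and $\{[\alpha,\omega],[\beta,\omega]\}$. The part of degree 4 has rank 3.

**Lemma 3:** *$N\subseteq F_4$, and $r\notin F_5$.*

Proof: We use the expansion (6). The group commutator of $I+\varepsilon^dU+\cdots$ and $I+\varepsilon^eV+\cdots$ is $I+\varepsilon^{d+e}[U,V]+\cdots$. So a word $w\in F_d$ is sent to
$$
I+\varepsilon^d\,\ell_d(w)+O(\varepsilon^{d+1}),
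$$
where the maps $\ell_d:F_d/F_{d+1}\to\mathbb C^3$ are additive and turn brackets into cross products. Up to nonzero factors, the three bases above are sent to $\{e_1,e_2\}$, $\{e_3\}$ and $\{e_2,e_1\}$. Hence $\ell_1,\ell_2,\ell_3$ are injective. Since $\ell_d$ vanishes on $N\cap F_d$, we get $N\subseteq F_4$.

For the second claim, let $F$ act on the ring $\mathbb Z[\zeta,\zeta^{-1}]$ by $\alpha(f)=\zeta f$ and $\beta(f)=f+1$. By induction on $d\ge2$, the elements of $F_d$ act as translations by multiples of $(\zeta-1)^{d-1}$. From (9), $r$ acts as translation by
$$
f_r=\big(m+n(\zeta^2+\zeta^4+\cdots+\zeta^{2m})\big)-\big(n(\zeta+\zeta^3+\cdots+\zeta^{2m-1})+m\zeta^n\big).
$$
Multiplying by $1+\zeta$ gives
$$
(1+\zeta)f_r=m-(m+1)\zeta+(m+1)\zeta^n-m\zeta^{n+1}.
$$
By the Vandermonde determinant, a polynomial with exactly four nonzero terms cannot vanish to order 4 at $\zeta=1$. So $r\notin F_5$. ∎

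We will use Hopf's formula $H_2(G_n;\mathbb Z)\cong(N\cap F_2)/[F,N]$, which is natural with respect to endomorphisms of $F$ that preserve $N$ [Br, II.5–6]. By Lemma 3 it reads
$$
H_2(G_n;\mathbb Z)\cong N/[F,N]. \tag{11}
$$

**Theorem 2:** *The relations of $G_n$ have the following properties:*

1. *The classes of $r_0,r_1,r_2,\dots$ in $H_2(G_n;\mathbb Z)$ are linearly independent.*
2. *No $r_l$ is a consequence of the others.*
3. *$G_n$ has no finite presentation.*

Proof: Let $X$ be as in Theorem 1. It is contractible and 2-dimensional, and $\Gamma_n$ permutes its cells freely. Its cellular chain complex
$$
0\to\mathcal C_2\to\mathcal C_1\to\mathcal C_0
$$
is therefore a free resolution of $\mathbb Z$ over $\mathbb Z\Gamma_n$, and also over $\mathbb ZG_n$. We compute $H_2(G_n;\mathbb Z)$ by passing to $G_n$-coinvariants. There are no 3-cells, so the result is a subgroup of the 2-chains:
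$$
H_2(G_n;\mathbb Z)=\ker\big((\mathcal C_2)_{G_n}\to(\mathcal C_1)_{G_n}\big)\ \subseteq\ (\mathcal C_2)_{G_n}. \tag{12}
$$

Let $\tau$ be the image of $C$ in $\Gamma_n/G_n$. By part 1 of Theorem 1, $(\mathcal C_2)_{G_n}$ is a free module over the Laurent polynomial ring $\mathbb Z[\tau,\tau^{-1}]$. The subgroup (12) is a submodule, on which $\tau$ acts as the map induced by conjugation by $C$ [Br, III.8]. A submodule of a free module over an integral domain is torsion-free. So for any nonzero class $\eta\in H_2(G_n;\mathbb Z)$, the classes $\eta,\tau\eta,\tau^2\eta,\dots$ are linearly independent.

Take $\eta$ to be the class of $r$ in (11). It is nonzero by Lemma 3, since $[F,N]\subseteq F_5$ and $r\notin F_5$. As $\sigma$ lifts conjugation by $C$, the class of $r_l$ is $\tau^l\eta$. This proves part 1.

If some $r_l$ lay in the normal closure of the others, its class in $N/[F,N]$ would be an integer combination of theirs. This proves part 2. Finally, a finitely presented group has finitely generated second homology, which proves part 3. ∎

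In particular, finitely many generators of finite order do not guarantee a finite presentation.

**Corollary 1:** *Three rotations of order 2 can generate a group with no finite presentation.*

Proof: The half-turn $H=R_z^\pi$ inverts $A$ and $B$. It does not lie in the torsion-free group $G_n$. So $H$, $AH$ and $BH$ have order 2, and they generate a group containing $G_n$ with index 2. Finite presentability passes to subgroups of finite index. ∎

The relator $r$ also lets us recover $n$ from the abstract group.

**Theorem 3:** *The groups $G_n$ and $G_{n'}$, built from any admissible angles, are isomorphic if and only if $n=n'$.*

Proof: Suppose $n=n'$, and use primes for the data of the second group. The isomorphism $\mathbb Q(t)\to\mathbb Q(t')$ extends to an embedding of $K$ in $\mathbb C$. This embedding sends $s_i$ to $\pm s_i'$, and therefore sends $A,B$ to $A'^{\pm1},B'^{\pm1}$. So the groups are isomorphic.

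For the converse, let $V=(F_1/F_2)\otimes\mathbb Q$. The expression $[u,[v,\omega]]$ is symmetric in $u,v\in V$, by the Jacobi identity. It identifies $(F_4/F_5)\otimes\mathbb Q$ with the symmetric square $S^2V$. Let $W\subseteq S^2V$ be the subspace spanned by the image of $N$. By Lemma 3, $W\ne0$.

Write $\bar u=\ell_1(u)$ and $\bar\omega=\ell_2(\omega)$, extending these maps linearly. Since $\bar u$ is orthogonal to $\bar\omega$,
$$
\ell_4([u,[u,\omega]])=\bar u\times(\bar u\times\bar\omega)=-q(u)\,\bar\omega,
$$
where, by (6),
$$
q(u_1\alpha+u_2\beta)=u_2^2-m(m+1)u_1^2. \tag{13}
$$
Regard $q$ as a linear functional on $S^2V$. Since $\ell_4$ vanishes on $N$, the subspace $W$ lies in the plane $\ker q$.

By (9), $\sigma$ acts on $V$ by
$$
\alpha\mapsto n\alpha+2m(m+1)\beta,\qquad \beta\mapsto2\alpha+n\beta .
$$
This map has determinant $1$ and eigenvalues $\lambda^{\pm1}$, and it preserves $q$. So $\sigma$ fixes $\omega$, and acts on $\ker q$ with eigenvalues $\lambda^{\pm2}$. These are irrational, so $\ker q$ contains no $\sigma$-invariant line. As $W$ is nonzero and $\sigma$-invariant, $W=\ker q$.

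We can now read off $q$ from the lower central series of $G_n$. Because $N\subseteq F_4$, the first quotient is $\mathbb Z^2$, and the second is infinite cyclic with generators $\pm\omega$. The fourth, tensored with $\mathbb Q$, is the line $S^2V/\ker q$. The map $u\mapsto[u,[u,\omega]]$ from the first quotient to this line is a nonzero multiple of $q$.

So the abstract group determines the primitive integral form (13), up to sign and change of basis. It therefore determines the discriminant $4m(m+1)=n^2-1$. ∎

Although our pairs $(A,B)$ look very special, they have many equivalent generating pairs. The next proof adapts the twisting argument of Previte and Xia [PX].

**Theorem 4:** *The pairs of rotations that generate a group isomorphic to some $G_n$ are dense in $SO(3)\times SO(3)$.*

Proof: Let $\mathcal S$ be the set of such pairs, and $\overline{\mathcal S}$ its closure. Both sets are invariant under simultaneous conjugation, and under exchanging the two entries.

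First we show that $\overline{\mathcal S}$ is closed under twisting:

$(*)$ If $(U,V)\in\overline{\mathcal S}$ with $U\ne I$, and $T$ is any rotation about the axis of $U$, then $(U,VT)\in\overline{\mathcal S}$.

Suppose that $(U,V)\in\mathcal S$. Then $(U,VU^l)\in\mathcal S$ for all $l$. By Theorem 1, $U$ has infinite order, so its powers approximate $T$. This gives $(*)$ for pairs in $\mathcal S$. In general, take pairs $(U_j,V_j)\in\mathcal S$ converging to $(U,V)$. The axes of the $U_j$ converge to that of $U$, so there are rotations $T_j$ about them that converge to $T$. The pairs $(U_j,V_jT_j)$ lie in $\overline{\mathcal S}$ and converge to $(U,VT)$.

Next we show that $(R_x^\pi,R_y^{\psi_0})\in\overline{\mathcal S}$ for every $\psi_0\in[0,\pi]$. Fix $\delta>0$ and an open interval $J\subset(0,\pi)$. For a large prime $n$, the function $\cos(n\psi/2)$ takes both of the values $0$ and $-1$ on $J$. So $P(\cos\psi)$ takes the value $0$ on $J$, and also a value less than $-1$. By continuity,
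$$
-1-\delta<P(\cos\psi)<-1
$$
on some open subinterval of $J$. Choose $\psi$ there with $\cos\psi$ transcendental. It is admissible, and $\cos\theta$ is within $\delta$ of $-1$. As $\delta$ and $J$ were arbitrary, the claim follows. By conjugation, $\overline{\mathcal S}$ contains every pair consisting of a half-turn and a rotation about an orthogonal axis.

Finally, let $(U,V)$ be any pair with $V\neq I$. As a unit quaternion is multiplied by $\cos\phi+\mathbf w\sin\phi$, for a fixed unit vector $\mathbf w$, each of its components is a linear combination of $\cos\phi$ and $\sin\phi$. Any chosen component therefore vanishes for some $\phi$.

Using this for the real part, we find a rotation $T$ about the axis of $V$ such that $U'=UT$ is a half-turn. Using it for the component along the axis of $U'$, we find a rotation $T'$ about that axis such that $VT'$ is a rotation, possibly trivial, about an orthogonal axis. Then $(U',VT')\in\overline{\mathcal S}$. By $(*)$, $(U',V)\in\overline{\mathcal S}$. By $(*)$ with the entries exchanged, $(U,V)\in\overline{\mathcal S}$. Pairs with $V\ne I$ are dense, so the proof is complete. ∎

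## §4. Conclusions and Remarks

The finite presentations of [RS1, RS2] have no counterpart for general pairs of rotations. Arbitrarily close to any pair, including each pair classified there, is a pair that needs infinitely many relations.

The rotation $B$ can also be prescribed almost freely. If $\cos\psi$ is transcendental then $\psi/\pi$ is irrational. By Vinogradov's theorem [V], the angles $n\psi/2$, with $n$ prime, are then equidistributed modulo $2\pi$. So $\psi$ is admissible for infinitely many $n$.

As an application we determine which connected Lie groups are coherent as abstract groups. The new ingredient is $SO(3)$. The solvable case follows from known results, and we include it for completeness.

**Corollary 2:** *A connected Lie group is coherent if and only if it is nilpotent.*

Proof: Finitely generated nilpotent groups are finitely presented, which gives one direction. Suppose now that the group is not nilpotent. By Levi's theorem, its Lie algebra is either solvable or contains $\mathfrak{so}(3)$ or $\mathfrak{sl}(2,\mathbb R)$. The last of these contains a solvable subalgebra that is not nilpotent. So there are two cases.

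In the first case the group contains $SO(3)$ or $SU(2)$. We then use $G_3$, or its preimage in $SU(2)$. The preimage is finitely generated and maps onto $G_3$ with kernel of order 2, so it has no finite presentation either.

In the second case the Lie algebra has a solvable subalgebra $\mathfrak s$ that is not nilpotent. By Engel's theorem, some $Y\in\mathfrak s$ has a nonzero eigenvalue $\mu$ in the adjoint representation. Choose an invariant real line or plane $E\subset\mathfrak s$ on which $Y$ acts as multiplication by $\mu$ on $\mathbb R$ or $\mathbb C$. It lies in the nilpotent algebra $[\mathfrak s,\mathfrak s]$. So it generates a nilpotent subalgebra $\mathfrak m$, with $\mathfrak m/[\mathfrak m,\mathfrak m]\cong E$.

The connected subgroup with Lie algebra $\mathbb RY+\mathfrak m$ acts on the coset $Y+\mathfrak m/[\mathfrak m,\mathfrak m]$ by affine maps $w\mapsto e^{s\mu}w+w_0$, and all such maps occur. Choose $s\in\mathbb R$ with $e^{s\mu}$ transcendental. The maps $w\mapsto e^{s\mu}w$ and $w\mapsto w+1$ generate the wreath product $\mathbb Z\wr\mathbb Z$, which is metabelian and not finitely presented [Ba]. Lifts of these two maps generate a solvable group. Every metabelian quotient of a finitely presented solvable group is finitely presented [BS], so this group has no finite presentation. ∎

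Two questions remain open. First, we have not found a complete set of relations for $G_n$. Theorem 2 gives infinitely many independent ones, but we do not know whether the three identities (4) are a presentation of $\Gamma_n$.

Second, our proof needs a transcendental parameter. The relations themselves survive at algebraic values. For example, $t=-4/5$ shows that the rational rotations given by the quaternions $2+3i$ and $1+3j$ satisfy (3). But for such values we cannot rule out that a power of $C$ lies in $\langle A,B\rangle$. We do not know whether rotations with algebraic entries, or two rotations of finite order, can generate a group with no finite presentation. Coherence in the arithmetic setting is closely tied to the Greenberg–Shalom problem on commensurators [BFML].
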